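\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{booktabs}
\usepackage{algorithm}
\usepackage[noend]{algorithmic}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\Prb}{\mathbb P}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\LP}{\mathsf{LP}}
\newcommand{\Round}{\textsf{RoundForest}}
\newcommand{\ceil}[1]{\left\lceil#1\right\rceil}
\newcommand{\floor}[1]{\left\lfloor#1\right\rfloor}
\renewcommand{\labelenumi}{(\roman{enumi})}

\title{Survivable Network Design between Groups under Vertex Failures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An instance of group survivable network design consists of an undirected
graph with edge costs and a list of pairs of vertex sets. Each pair asks for
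up to $k$ disjoint paths between its two sets, and we look for a cheapest
subgraph that contains such paths.

For edge-disjoint paths, Chen, Laekhanukit, Liao, and Zhang~\cite{CLLZ22}
give an $O(k^3\log k\log^7n)$-approximation. Chalermsook, Grandoni, and
Laekhanukit~\cite{CGL15} obtain a polylogarithmic ratio by giving up a
logarithmic factor of the connectivity. Neither result covers vertex-disjoint
paths. We show that, for vertex-disjoint paths, giving up a factor of
$1+\varepsilon$ yields the ratio $O(\log^8n/\varepsilon)$ for every $k$, and
that exact connectivity admits the ratio $O(k\log^8n)$. Both bounds hold
against the flow LP, and we prove that both are tight for this LP up to
polylogarithmic factors.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

A network survives failures if it offers several disjoint routes between the
parties that communicate. Often a party is a \emph{group} of vertices, such as
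the replicas of a service, and a route may end at any member of the group.
This leads to group survivable network design: given a graph with edge costs
and pairs of groups $(A_i,B_i)$ with requirements $r_i\le k$, buy a cheapest
subgraph with $r_i$ disjoint $A_i$--$B_i$ paths for every $i$. Edge-disjoint
paths protect against link failures, and vertex-disjoint paths protect against
node failures as well. The case $k=1$ already contains the group Steiner tree
problem~\cite{GKR00}.

When every group is a single vertex, the edge version has a factor-two
approximation, due to Jain~\cite{Jain01}, and the vertex version has an
$O(k^3\log n)$-approximation, due to Chuzhoy and Khanna~\cite{CK12}. The
vertex version has no polylogarithmic approximation for unbounded $k$ unless
NP has quasi-polynomial-time algorithms~\cite{KKL04}. For general groups,
Chalermsook, Grandoni, and Laekhanukit~\cite{CGL15} find $\Omega(r_i/\log n)$
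edge-disjoint paths per pair at polylogarithmic times the optimal cost. Chen,
Laekhanukit, Liao, and Zhang~\cite{CLLZ22} find all $r_i$ edge-disjoint paths
with ratio $O(k^3\log k\log^7n)$. Both algorithms use tree embeddings with low
congestion on edges. These embeddings do not control how much traffic passes
through a vertex.

Two problems are left open by this line of work. Does the vertex version for
groups have an approximation ratio polynomial in $k$ and $\log n$? And can the
dependence on $k$ be removed if we accept slightly fewer paths? We answer both
questions positively. Our starting point is an idea of Hajiaghayi and
Seddighin~\cite{HS26}, who study online edge connectivity between single
vertices. They observe that a small slack in the requirement leaves many ways
to repair each deficient cut, and that this surplus pays for a union bound
over a compressed family of cuts. We construct such a family for vertex
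failures. For instances with polynomially many edges and pairs, as assumed in
the abstract and in this summary, we obtain the following.
\begin{itemize}
\item We can provide $\ceil{r_i/(1+\varepsilon)}$ vertex-disjoint paths to
every pair of groups at $O(\log^8n/\varepsilon)$ times the cost of the best
network for the full requirements. To our knowledge, such a bound is new even
when all groups are single vertices.
\item We can provide all $r_i$ vertex-disjoint paths with ratio $O(k\log^8n)$.
\item For edge-disjoint paths, $\log^8n$ improves to $\log^5n\log\log n$ in
both bounds. This reduces the connectivity loss of~\cite{CGL15} and the ratio
of~\cite{CLLZ22}.
\item Against the flow LP, the factors $k$ and $1/\varepsilon$ are necessary
in the vertex version, up to polylogarithmic factors.
\end{itemize}
Table~\ref{tab:comparison} places these bounds next to the earlier ones.
Section~\ref{sec:approach} contains the precise statements and an outline of
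the proofs.

\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{@{}lllll@{}}
\toprule
Result & Requests & Disjointness & Loss & Approximation ratio\\
\midrule
Chuzhoy and Khanna~\cite{CK12} & Single vertices & Vertex & None & $O(k^3\log n)$\\
Chalermsook et al.~\cite{CGL15} & Groups & Edge & $O(\log n)$ & $(\log n)^{O(1)}$\\
Chen et al.~\cite{CLLZ22} & Groups & Edge & None & $O(k^3\log k\log^7n)$\\
This paper & Groups & Vertex & $1+\varepsilon$ & $O(\varepsilon^{-1}\log^8n)$\\
This paper & Groups & Vertex & None & $O(k\log^8n)$\\
This paper & Groups & Edge & $1+\varepsilon$ & $O(\varepsilon^{-1}\log^5n\log\log n)$\\
This paper & Groups & Edge & None & $O(k\log^5n\log\log n)$\\
\bottomrule
\end{tabular}
\caption{Old and new bounds for instances of size polynomial in $n$. An
algorithm with loss $\beta$ provides a $1/\beta$ fraction of each requirement.
Its cost is still compared with a solution that has no loss.}
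\label{tab:comparison}
\end{table}

\subsection{Related work}
\label{sec:related}

Khandekar, Kortsarz, and Nutov~\cite{KKN12} and Gupta, Krishnaswamy, and
Ravi~\cite{GKR10} study groups that need two disjoint paths to a common root;
the former also treat vertex-disjoint paths. Chalermsook, Das, Even,
Laekhanukit, and Vaz~\cite{CDELV18} consider graphs of small treewidth and a
variant in which all paths must end at the same member of a group. We do not
address that variant. Naor, Panigrahi, and Singh~\cite{NPS11} give an online
algorithm with loss $2+\varepsilon$ for vertex connectivity between a root and
single vertices. For single vertices and small $k$, the ratio of~\cite{CK12}
is better than ours.

We borrow several tools. The use of the slack and the parity labels of
Section~\ref{sec:parity} come from~\cite{HS26}. Our rounding on forests is the
scheme of~\cite{CGL15}, which builds on Garg, Konjevod, and
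Ravi~\cite{GKR00}; we arrange it so that its failure probability decays
exponentially in the flow value. Chen et al.~\cite{CLLZ22} already limit the
flow that one failed edge can destroy, and they take a union bound over the
components that the failed edges create.

Hierarchies of low-degree trees, and the distinction between clusters that do
and do not contain a failure, come from the connectivity oracles of Duan and
Pettie~\cite{DP20}. Long, Pettie, and Saranurak~\cite{LPS25} derive such
hierarchies from expanding balanced separators, which they find by a local
search inspired by~\cite{RST14}. We use the same local search. The new
ingredients are separators that mix vertices with fractional edges, and the
\emph{tails} that reduce every failure to a problem inside clusters without
failures.

\subsection{Preliminaries}
\label{sec:model}

\paragraph{Graphs and flows.}
Let $G=(V,E)$ be an undirected multigraph without loops, with $n$ vertices,
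$m$ edges, and rational costs $c_e\ge0$. An \emph{element} is a vertex or an
edge, and $N=n+m$. For a set $Q$ of elements, $G-Q$ is obtained by deleting
$Q$ and all edges incident with vertices of $Q$. An $A$--$B$ \emph{flow} is a
collection of paths from $A$ to $B$ with nonnegative weights. Its value is
the total weight.

\paragraph{Requests.}
There are $p$ requests $(A_i,B_i,U_i,r_i)$. The groups $A_i,B_i\subseteq V$
are disjoint, $U_i\subseteq V$ is the set of vertices that may fail, and $r_i$
is a positive integer. The \emph{connectivity} of request $i$ in a spanning
subgraph $H$ is the largest number of edge-disjoint $A_i$--$B_i$ paths in $H$
such that every vertex of $U_i$ lies on at most one of them. By Menger's
theorem, it is the least size of a set $Q\subseteq U_i\cup E$ for which $H-Q$
has no $A_i$--$B_i$ path. The choices $U_i=\varnothing$, $U_i=V$, and
$U_i=V\setminus(A_i\cup B_i)$ give edge-disjoint, vertex-disjoint, and
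internally vertex-disjoint paths. We assume that $G$ itself is feasible, so
$k=\max_ir_i\le m$.

\paragraph{Benchmarks.}
Let $\OPT$ be the least cost of a subgraph in which every request $i$ has
connectivity at least $r_i$. The \emph{flow LP} minimizes $c^\top y$ over
$y\in[0,1]^E$. For each $i$, it requires an $A_i$--$B_i$ flow of value $r_i$
that sends at most $y_e$ through each edge $e$ and at most one unit through
each vertex of $U_i$. Its value $\LP$ is at most $\OPT$.

\paragraph{Targets and slack.}
Our algorithms receive integer \emph{targets} $1\le q_i\le r_i$ and provide
connectivity $q_i$ to request $i$. Following~\cite{HS26}, we call
$\sigma_i=r_i-q_i+1$ the \emph{slack}. Our bounds depend on
\[
 \Lambda=\ceil{\max_i\, q_i/\sigma_i}\le k .
\]
A \emph{failure set} for request $i$ is a set $Q\subseteq U_i\cup E$ with
$|Q|<q_i$. There are at most $N^{q_i}$ such sets. When a request is fixed, we
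drop the index $i$. Logarithms are to base two.

\section{Our Results and Techniques}
\label{sec:approach}

We first state the theorems. We then describe the role of the slack, the
obstacle posed by vertex failures, and the structure that overcomes it.

\subsection{Our results}
\label{sec:results}

\begin{theorem}[Groups under vertex failures]
\label{thm:headline}
Suppose that $p\le N^{O(1)}$, and let the sets $U_i$ be arbitrary. There are
randomized algorithms with expected polynomial running time that
\begin{enumerate}
\item for any $0<\varepsilon\le1$, provide connectivity
$\ceil{r_i/(1+\varepsilon)}$ to every request at expected cost
$O(\varepsilon^{-1}\log^8N)\,\LP$;
\item provide connectivity $r_i$ to every request at expected cost
$O(k\log^8N)\,\LP$.
\end{enumerate}
The connectivity guarantees hold with probability one.
\end{theorem}

Both parts are instances of one tradeoff, which allows any targets and any
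number of requests.

\begin{theorem}[Arbitrary targets]
\label{thm:tradeoff}
In expected polynomial time, one can compute a subgraph that always meets all
targets $q_i$ and has expected cost
\begin{equation}
 O\bigl(\Lambda\log^6N\,(\log^2N+\log p)\bigr)\,\LP .
 \label{eq:main}
\end{equation}
If $U_i=\varnothing$ for all $i$, the bound improves to
\begin{equation}
 O\bigl(\Lambda\log^4N\log\log N\,\log(Np)\bigr)\,\LP .
 \label{eq:main-edge}
\end{equation}
\end{theorem}

The last theorem shows that the linear factors in
Theorem~\ref{thm:headline} cannot be replaced by smaller powers of $k$ or
$1/\varepsilon$.

\begin{theorem}[A nearly matching gap]
\label{thm:gap}
For every power of two $t\ge2$, there is an instance with $U_i=V$, common
requirement $k=2t\log t\log(2t)+1$, and $N+p=O(k^2)$, such that
\[
 \OPT>\frac t4\,\LP=\Omega\!\left(\frac{k}{\log^2k}\right)\LP .
\]
Consequently, for every sufficiently small $\varepsilon$, there is an instance
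in which every solution with loss $1+\varepsilon$ costs
$\Omega\bigl(\varepsilon^{-1}/\log^2(1/\varepsilon)\bigr)\LP$.
\end{theorem}

\subsection{The slack pays for the shores}

A failure set $Q$ destroys at most $q-1$ units of the LP flow, so $\sigma$
units survive. If the bought graph $H$ misses its target, then for some $Q$
the vertices reachable from $A$ in $H-Q$ form one side of a cut, a
\emph{shore}, that our purchases did not cross. Suppose that rounding with
amplification $a$ misses any fixed shore with probability
$e^{-\Omega(a\sigma)}$. Suppose also that only $\exp(q\log^{O(1)}N)$ shores
have to be considered. Then $a=(q/\sigma)\log^{O(1)}N$ suffices, and
$q/\sigma=O(1/\varepsilon)$ at loss $1+\varepsilon$. This is the cancellation
found in~\cite{HS26}.

Section~\ref{sec:forest} supplies the exponential bound on forests. For edge
failures, the parity labels of~\cite{HS26} then complete the argument, as we
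show in Section~\ref{sec:parity}.

\subsection{Skeletons and tails}

A spanning tree does not compress the shores of a vertex failure. The tree may
be a cheap star, and it says nothing about the graph that remains when its
center fails. We therefore split the graph recursively into \emph{clusters}.
The recursion has logarithmic depth, so $Q$ meets only $O(q\log N)$ clusters.
Inside any other cluster, every path avoids $Q$, and an ordinary tree
embedding is safe to use.

The difficulty lies in the separators of the clusters that meet $Q$. They can
be arbitrarily large, so we cannot enumerate the ways in which a shore splits
them. In each cluster we buy a connected \emph{skeleton} of degree
$O(\log N)$ that contains the separator vertices. Separator edges may have
tiny LP values, and we cannot afford to attach each of them to the skeleton.
They instead receive fractional paths to it, called \emph{tails}. We choose
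the separators so that little tail weight passes through any one vertex.

Now $Q$ breaks the skeletons of the clusters that it meets into
$O(q\log^2N)$ components. For our purposes a shore is a bipartition of these
components. Each separator edge on a flow path inherits a side from its tail.
Somewhere along the path the side changes, and the piece where this happens
lies in a cluster without failures. Rounding that piece together with its two
tails crosses the shore. Section~\ref{sec:hierarchy} builds this structure,
and Section~\ref{sec:skeleton} analyzes the rounding.

\section{Rounding on Forests with an Exponential Failure Bound}
\label{sec:forest}

This section collects the steps that our two algorithms have in common.

\subsection{The surviving flow}

Let $y$ be an optimal LP solution, and put $x_e=\floor{2my_e}/(2m)$. From now
on, we delete from $G$ all edges with $x_e=0$, keeping the original values of
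$m$ and $N$. Thus $x_e\ge1/(2m)$ on every edge, and $c^\top x\le\LP$.

\begin{lemma}[Surviving flow]
\label{lem:surplus}
For every request and each of its failure sets $Q$, the graph $G-Q$ with edge
capacities $x$ has an $A$--$B$ flow of value $\sigma/2$.
\end{lemma}

\begin{proof}
Each element of $Q$ carries at most one unit of the LP flow. Hence $G-Q$ has a
flow of value $r-|Q|\ge\sigma$ under capacities $y$. Replacing $y$ by $x$
lowers every cut by at most $1/2\le\sigma/2$. The max-flow min-cut theorem
gives the claim.
\end{proof}

\subsection{One trial from a root}

The next lemma is the rounding of~\cite{GKR00}, in the form that we need.

\begin{lemma}[One trial]
\label{lem:trial}
Given a rooted tree with at most $\nu$ nodes, $\nu\ge2$, and edge capacities
$z$, one can sample a subtree containing the root such that each edge $f$ is
included with probability $O(\log\nu)z_f$. Every node set that can receive a
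unit flow from the root is missed with probability at most $e^{-2}$.
\end{lemma}

\begin{proof}
Let $\beta(u)$ be the minimum of $1$ and the capacities on the path from the
root to $u$. Set $b(u)=0$ if $\beta(u)<1/(2\nu)$. Otherwise let $b(u)$ be the
largest power of two not exceeding $\beta(u)$. The function $b$ takes at most
$\ell=\ceil{\log(4\nu)}$ positive values. In one \emph{run}, we keep the root,
and we keep each child $u$ of a kept node $v$ independently with probability
$b(u)/b(v)$. Thus $u$ is kept with probability $b(u)$, which is at most the
capacity of the edge above $u$.

Fix a unit flow from the root to a node set. For each node $u$ with $b(u)>0$,
let $g_u$ be half of the flow that ends at $u$. The other nodes receive at
most $1/2$ in total, so $\sum_ug_u\ge1/4$. The sum of $g$ over the subtree of
a node $v$ with $b(v)>0$ is at most $\beta(v)/2\le b(v)$. Let $\Xi$ be the sum
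of $g_u/b(u)$ over the kept nodes. Writing $u\wedge u'$ for the lowest common
ancestor, we have
\[
 \E[\Xi]=\sum_ug_u,\qquad
 \E[\Xi^2]=\sum_ug_u\sum_{u'}\frac{g_{u'}}{b(u\wedge u')}\le\ell\,\E[\Xi].
\]
To see the inequality, fix $u$ and a value of $b(u\wedge u')$. All nodes $u'$
that give this value lie in the subtree of the highest ancestor of $u$ with
this value, so together they contribute at most one. By Cauchy--Schwarz,
$\Prb[\Xi>0]\ge\E[\Xi]^2/\E[\Xi^2]\ge1/(4\ell)$. The union of $8\ell$
independent runs has both claimed properties.
\end{proof}

\subsection{Connecting two sets}

\begin{lemma}[Forest rounding]
\label{lem:forest}
Let $T$ be a forest with at most $\nu$ nodes and edge capacities $z$, where
$\nu\ge2$ is an integer, and let $a\ge1$ be an integer. A procedure
$\Round(T,z,a)$ samples a set $F\subseteq E(T)$ with the following properties.
\begin{enumerate}
\item $\Prb[f\in F]\le O(a\log^3\nu)\,z_f$ for every edge $f$.
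\item If disjoint node sets $A'$ and $B'$ are joined by a flow of value
$\varphi$, where $1/8\le\varphi\le\nu$, then $F$ contains no $A'$--$B'$ path
with probability at most $e^{-a\varphi}$.
\end{enumerate}
\end{lemma}

\begin{proof}
In each component, remove a centroid, that is, a node whose removal leaves
pieces of at most half the size, and recurse on the pieces. Let $T_v$ be the
piece from which $v$ is removed, rooted at $v$. Each edge lies in $O(\log\nu)$
of these trees. Each path lies in $T_v$, where $v$ is the first of its nodes
to be removed; we assign the path to this node.

For every node $v$ and every power of two $\theta\in[1/(32\nu),\nu]$, flip
$8a\nu$ coins with success probability $\theta/\nu$. For each success, perform
a trial of Lemma~\ref{lem:trial} on $T_v$ with capacities $z/\theta$. All
choices are independent, and $F$ is the union of the trials. A pair
$(v,\theta)$ includes an edge $f$ of $T_v$ with probability at most
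$8a\theta\cdot O(\log\nu)z_f/\theta$. Summing over the $O(\log^2\nu)$ relevant
pairs proves~(i).

For (ii), let $\varphi_v$ be the weight of the flow paths assigned to $v$.
Nodes with $\varphi_v<1/(16\nu)$ account for at most $1/16\le\varphi/2$. For
any other node $v$, one of our scales satisfies $\theta\le\varphi_v<2\theta$.
Under capacities $z/\theta$, the tree $T_v$ has a unit flow from $v$ to $A'$
and a unit flow from $v$ to $B'$. A trial therefore reaches both sets with
probability at least $1-2e^{-2}>1/2$. The probability that no trial for
$(v,\theta)$ does so is at most
\[
 \left(1-\frac{\theta}{2\nu}\right)^{8a\nu}\le e^{-4a\theta}\le e^{-2a\varphi_v}.
\]
Multiplying over these nodes $v$ gives at most $e^{-a\varphi}$.
\end{proof}

\section{The Parity Algorithm for Edge Failures}
\label{sec:parity}

Assume in this section that all sets $U_i$ are empty. For a maximal spanning
forest $T$ of $G$ and an edge $e$, let $P_T(e)$ be the path in $T$ between the
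endpoints of $e$. One can sample $T$ in polynomial time so that
\begin{equation}
 \E[c(P_T(e))]\le\rho\,c_e\quad\text{for all }e,\qquad
 \rho=O(\log N\log\log N).
 \label{eq:stretch}
\end{equation}
This follows from the theorem of Abraham and Neiman~\cite{AN19};
see~\cite[Appendix A]{HS26} for this form of it.

\begin{algorithm}[ht]
\caption{The parity algorithm with amplification $a$}
\label{alg:parity}
\begin{algorithmic}[1]
\STATE Sample $T$, and give each $f\in T$ the capacity
$z_f=\sum_{e:\,f\in P_T(e)}x_e$.
\STATE Buy the edges of $F=\Round(T,z,a)$, using $\nu=N$.
\STATE For each $e\notin T$ independently, buy the cycle $P_T(e)\cup\{e\}$
with probability $\min\{1,ax_e\}$.
\end{algorithmic}
\end{algorithm}

\begin{lemma}[Parity rounding]
\label{lem:parity}
Algorithm~\ref{alg:parity} has expected cost $O(a\rho\log^3N)\,\LP$. It misses
the target of a given request with probability at most $N^qe^{-a\sigma/6}$.
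\end{lemma}

\begin{proof}
Since $\sum_fc_fz_f=\sum_ex_e\,c(P_T(e))$, the cost bound follows from
\eqref{eq:stretch} and Lemma~\ref{lem:forest}(i).

Condition on $T$ and root each of its components. Fix a failure set
$Q\subseteq E$. Label every vertex by the parity of the number of edges of $Q$
between it and its root. Call an edge outside $Q$ \emph{odd} if its endpoints
have different labels. An odd edge is not in $T$, and its cycle contains an
odd number of edges of $Q$. Let $\mathcal E_Q$ be the event that line~3
selects no odd edge and that $F$ has no $A$--$B$ path whose ends have equal
labels.

Suppose that the bought graph $H$ misses the target. Then some cut separates
$A$ from $B$ and is crossed by a set $Q$ of fewer than $q$ edges of $H$. Every
cycle of $H$ has an even number of edges in $Q$, and every $A$--$B$ path of
$H$ has an odd number. Hence $\mathcal E_Q$ occurs.

It remains to show $\Prb[\mathcal E_Q]\le e^{-a\sigma/6}$ for each fixed $Q$.
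A path of the flow from Lemma~\ref{lem:surplus} either has an odd edge, or has
label $0$ throughout, or has label $1$ throughout. One of these three classes
has weight at least $\sigma/6$. If it is the first class, the odd edges have
total $x$-value at least $\sigma/6$, and line~3 gives the bound. Otherwise,
replace each path of the class by the path in $T$ with the same ends. If the
new path uses $f$, then the old one has an edge $e$ with $f\in P_T(e)$. So the
new flow respects $z$. It joins the vertices of $A$ and of $B$ that carry one
fixed label, and Lemma~\ref{lem:forest}(ii) gives the bound.
\end{proof}

\section{A Hierarchy of Skeletons and Tails}
\label{sec:hierarchy}

We return to arbitrary sets $U_i$. Fix a rational parameter $0<\mu\le1$, and
give the elements the weights
\[
 w(v)=\mu\quad\text{for a vertex }v,\qquad w(e)=x_e\quad\text{for an edge }e.
\]
For a nonempty set $S$ of elements, $\pi_S$ is the distribution on $S$
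proportional to $w$. We use the approximate max-flow min-vertex-cut theorem of
Feige, Hajiaghayi, and Lee, specialized to product demands.

\begin{theorem}[\cite{FHL08}]
\label{thm:fhl}
Let $J$ be a connected graph with at most $N$ nodes and positive node weights
$w$, and let $S$ be a nonempty set of nodes. Consider routings that assign to
each $(s,s')\in S\times S$ a distribution over $s$--$s'$ paths. Let $\kappa$
be the least number for which some routing satisfies
$\Prb[g\in P]\le\kappa\,w(g)$ for all nodes $g$, where $P$ is the routed path
between two independent samples from $\pi_S$. One can find in polynomial time
a partition $(L,X,R)$ of the nodes, with no edge between $L$ and $R$, such that
\[
 \frac{w(X)}{\pi_S(L\cup X)\,\pi_S(R\cup X)}\le\frac{\gamma\log N}{\kappa}.
\]
Here the denominator on the left is positive, and $\gamma\ge1$ is an absolute
constant.
\end{theorem}

We set
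\[
 \alpha=\ceil{3\gamma\log N}+4,\qquad\Delta=36\alpha,\qquad h=\floor{\log n}+1 .
\]

\subsection{Routable balanced separators}

Let $C$ be a connected subgraph of $G$ with at least two vertices. A set $S$
of elements of $C$ is \emph{balanced} if each component of $C-S$ has at most
$|V(C)|/2$ vertices. Such a set is nonempty. For each edge $e$, fix one
endpoint $\hat e$. For a vertex $v$, let $\hat v=v$.

\begin{lemma}[Routable separator]
\label{lem:separator}
One can compute a balanced set $S$ and, for all $s,s'\in S$, a distribution
$\mathcal P_{s,s'}$ over $O(N)$ paths of $C$ from $\hat s$ to $\hat s'$, with
the following property. If $s,s'\sim\pi_S$ are independent and
$P\sim\mathcal P_{s,s'}$, then
\begin{equation}
 \Prb[g\in P]\le\frac{\alpha\,w(g)}{w(S)}\qquad\text{for every element $g$ of $C$.}
 \label{eq:routable}
\end{equation}
\end{lemma}

\begin{proof}
Let $J$ be the incidence graph of $C$. Its nodes are the elements of $C$, and
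each edge of $C$ is adjacent to its two endpoints. Start with $S=V(C)$, and
apply the following two steps while possible.

First, if the edges of $S$ at some vertex $v$ have total weight at least
$2\mu$, replace them by $v$. The set stays balanced, and its weight drops by
at least $\mu$.

Second, suppose that $\kappa>(\alpha-4)/w(S)$ in Theorem~\ref{thm:fhl}. The
resulting partition satisfies
\[
 3w(X)\le\min\{w(S\cap(L\cup X)),\,w(S\cap(R\cup X))\}.
\]
Hence $w(S\cap L)$ and $w(S\cap R)$ are both at least $2w(X)$. The set $X$ is
nonempty because $J$ is connected. By symmetry, assume that $L$ contains at
most half of the vertices of $C$. Replace $S$ by $S'=(S\setminus L)\cup X$. A
component of $J-S'$ lies either in $L$ or in $R\setminus S$. In the latter
case it is contained in a component of $J-S$. Thus $S'$ is balanced, and
$w(S')\le w(S)-w(X)$.

Each step lowers the weight by at least $\min\{\mu,1/(2m)\}$, and the initial
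weight is at most $n\mu$. So there are at most $2mn$ steps. At the end, $J$
has a routing with $\kappa\le(\alpha-4)/w(S)$. By flow decomposition, we may
assume that it uses $O(N)$ paths per pair.

Consider an $s$--$s'$ path of $J$. Its elements, together with the endpoints
of $s$ and $s'$ when these are edges, form a connected subgraph of $C$. Choose
an $\hat s$--$\hat s'$ path in this subgraph. This defines
$\mathcal P_{s,s'}$. Since the first step does not apply, a given vertex is
one of the added endpoints with probability at most $4\mu/w(S)$. This proves
\eqref{eq:routable}.
\end{proof}

\subsection{Clusters}

The top \emph{clusters} are the components of $G$. For a cluster $C$ with at
least two vertices, let $S$ be given by Lemma~\ref{lem:separator}. The
vertices in $S$ are the \emph{hubs} of $C$. The children of $C$ are the
components of $C-S$ and one single-vertex cluster for each hub. Their vertex
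sets partition $V(C)$, and each has at most half its size. The recursion stops
at single vertices. Every element therefore lies in at most $h$ clusters.
Writing $c_x(C)=\sum_{e\in E(C)}c_ex_e$, we get
\begin{equation}
 \sum_Cc_x(C)\le h\,\LP .
 \label{eq:depth}
\end{equation}

The \emph{owner} of an edge is the lowest cluster that contains it. Thus $C$
owns the edges in $S$ and the edges of $C$ incident with its hubs. We call the
latter \emph{hub edges}, and we call the other owned edges \emph{cut edges}.
Every cut edge belongs to $S$.

\begin{lemma}[Skeleton and tails]
\label{lem:skeleton}
For each cluster $C$ with at least two vertices, one can compute a connected
subgraph $K_C\subseteq C$, its \emph{skeleton}, and $N^{O(1)}$ weighted
\emph{tails} for each edge $e$ owned by $C$. A tail of $e$ is a path in $C$
from an endpoint of $e$ to a vertex of $K_C$, and the weights of the tails of
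$e$ sum to $x_e$. Moreover:
\begin{enumerate}
\item $K_C$ has maximum degree at most $\Delta$, and
$c(K_C)\le(8\alpha/\mu)\,c_x(C)$.
\item A hub edge has one tail, which consists of a single endpoint.
\item For each element $g$ of $C$, the tails of cut edges that pass through
$g$ have total weight at most $6\alpha\mu$.
\item The sum of weight times cost over all tails is at most $4\alpha\,c_x(C)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $W=w(S)$ and $\tau=\ceil{W/\mu}\le n$. Let $v_1,\dots,v_b$ be the hubs,
and note that $b\le\tau$. Draw $t_1,\dots,t_\tau$ independently from $\pi_S$.
Given these, independently draw
\[
 P_j\sim\mathcal P_{t_j,t_{j+1}}\quad(j<\tau),\qquad
 P'_j\sim\mathcal P_{v_j,t_j}\quad(j\le b).
\]
Let $K_C$ be the union of these paths and the vertex $\hat t_1$. It is
connected and contains all hubs and all $\hat t_j$. The tail of a hub edge is
an endpoint that is a hub. For a cut edge $e$, each $j\le\tau$ and each path
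$P$ in the support of $\mathcal P_{e,t_j}$ give a tail of weight
$x_e\mathcal P_{e,t_j}(P)/\tau$.

\emph{Expectations.} Fix an element $g$, and let $\psi(s,s')$ be the
probability that a path from $\mathcal P_{s,s'}$ contains $g$. Inequality
\eqref{eq:routable} says that
\begin{equation}
 \sum_{s\in S}w(s)\,\E_{t\sim\pi_S}[\psi(s,t)]\le\alpha\,w(g).
 \label{eq:load}
\end{equation}
Since $\tau-1<W/\mu$, the expected number of paths $P_j$ through $g$ is at
most $\alpha w(g)/\mu$. Restricting \eqref{eq:load} to the hubs gives the same
bound for the paths $P'_j$. The weight of the tails of cut edges through $g$
is $\sum_j\xi_j$, where
\[
 \xi_j=\frac1\tau\sum_{\text{cut edges }e}x_e\,\psi(e,t_j)\le\frac W\tau\le\mu .
\]
By \eqref{eq:load}, $\E[\sum_j\xi_j]\le\alpha w(g)$. Summing these bounds over
the edges $g$ with coefficients $c_g$, we find that the two costs in (i) and
(iv) have expectations at most $(2\alpha/\mu)c_x(C)$ and $\alpha c_x(C)$. By
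Markov's inequality, each cost bound fails with probability at most $1/4$.

\emph{Concentration.} Let $g$ be a vertex, so that $w(g)=\mu$. Consider the
number of paths $P_j$ through $g$ with $j$ odd, the same number with $j$ even,
the number of paths $P'_j$ through $g$, and $\sum_j\xi_j/\mu$. Each of the
four is a sum of independent variables in $[0,1]$, and each sum has mean at
most $\alpha$. By the Chernoff bound, it exceeds $6\alpha$ with probability at
most $2^{-6\alpha}$. Since $4n2^{-6\alpha}\le1/4$, with probability at least
$3/4$ this happens at no vertex. Then each vertex lies on at most $18\alpha$
skeleton paths and has degree at most $\Delta$. Also, (iii) holds for all
vertices. It follows for edges, because a path through an edge contains its
endpoints.

All properties hold together with probability at least $1/4$. They can be
checked, and we resample until they hold.
\end{proof}

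\section{The Skeleton Algorithm}
\label{sec:skeleton}

We now combine the clusters and their tails into one forest, to which we apply
Lemma~\ref{lem:forest}.

\subsection{The algorithm}

For each cluster $D$, including the single-vertex clusters, sample a weighted
tree $T_D$ on $V(D)$. Its distances dominate the shortest-path distances of
$D$ under the costs $c$, and in expectation they are larger by a factor of at
most $O(\log N)$. Such a tree can be sampled in polynomial time by the theorem
of Fakcharoenphol, Rao, and Talwar~\cite{FRT04}, followed by the removal of
Steiner points~\cite{Gupta01}. Vertices at distance zero are joined by edges
of length zero.

The \emph{capacity} $z_f$ of an edge $f$ of $T_D$ is the total $x$-value of
the edges of $D$ whose endpoints lie in different components of $T_D-f$. Its
\emph{realization} is a cheapest path in $D$ between its ends.

Next we add leaves, called \emph{ports}. Take a vertex $u\in V(D)$, an edge
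$e\notin E(D)$ of $G$ incident with $u$, and a tail $P$ of $e$. We attach a
new leaf $(u,e,P)$ to the node $u$ of $T_D$. The capacity of the new edge is
the weight of $P$, and its realization is $e$ together with $P$. Let
$\mathcal T$ be the disjoint union of the resulting trees. It has at most
$\nu=N^{O(1)}$ nodes, where we take $\nu\ge N$.

\begin{algorithm}[ht]
\caption{The skeleton algorithm with vertex weight $\mu$ and amplification $a$}
\label{alg:skeleton}
\begin{algorithmic}[1]
\STATE Compute the clusters, skeletons, and tails of Section~\ref{sec:hierarchy}.
\STATE Buy every skeleton.
\STATE Build the forest $\mathcal T$ with its capacities $z$.
\STATE Sample $F=\Round(\mathcal T,z,a)$, and buy the realization of each edge of $F$.
\end{algorithmic}
\end{algorithm}

\begin{lemma}[Cost]
\label{lem:cost}
The graph $H$ bought by Algorithm~\ref{alg:skeleton} satisfies
$\E[c(H)]=O(\mu^{-1}\log^2N+a\log^6N)\,\LP$.
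\end{lemma}

\begin{proof}
By Lemma~\ref{lem:skeleton}(i) and \eqref{eq:depth}, the skeletons cost at
most $(8\alpha h/\mu)\LP$. Now sum capacity times realization cost over the
edges of $\mathcal T$. The original edges of $T_D$ contribute at most
$\sum_{e=uv\in E(D)}x_e\,d_{T_D}(u,v)$, which has expectation
$O(\log N)c_x(D)$. Over all clusters this is $O(\log^2N)\LP$. Each tail occurs
in at most $2h$ ports. By Lemma~\ref{lem:skeleton}(iv) and \eqref{eq:depth},
the ports contribute at most $2h(1+4\alpha h)\LP=O(\log^3N)\LP$.
Lemma~\ref{lem:forest}(i) multiplies these contributions by $O(a\log^3N)$.
\end{proof}

\subsection{The family of shores}

For the rest of this section, we condition on lines 1--3 of the algorithm. Fix
a request and one of its failure sets $Q$.

A cluster is \emph{hit} if it contains an element of $Q$. All ancestors of a
hit cluster are hit. A maximal cluster that is not hit is \emph{safe}. The
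vertex sets of the safe clusters partition $V\setminus Q$. An edge of $G-Q$ is
\emph{exposed} if its owner is hit. An exposed edge belongs to no safe
cluster, and every other edge of $G-Q$ belongs to one.

Let $Z_Q$ consist of the vertices outside $Q$ that lie in $A\cup B$ or in the
skeleton of a hit cluster. A \emph{$Q$-shore} is a set $Y\subseteq Z_Q$ such
that $A\setminus Q\subseteq Y$, $B\cap Y=\varnothing$, and, for every skeleton
$K_C$ of a hit cluster, each component of $K_C-Q$ lies inside $Y$ or outside
$Y$.

\begin{lemma}[Few shores]
\label{lem:shores}
There are at most $2^{qh(\Delta+1)}$ $Q$-shores.
\end{lemma}

\begin{proof}
Suppose that $C$ contains $j\ge1$ elements of $Q$. Since $K_C$ is connected
and has degree at most $\Delta$, the graph $K_C-Q$ has at most
$1+j\Delta\le j(\Delta+1)$ components. The numbers $j$ sum to at most $qh$
over all clusters. A $Q$-shore is determined by the components that it
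contains.
\end{proof}

\subsection{Crossing one shore}

\begin{lemma}[Crossing a shore]
\label{lem:cross}
Assume that
\begin{equation}
 24\,\alpha h\Lambda\mu\le1 .
 \label{eq:mu-condition}
\end{equation}
For each fixed $Q$-shore $Y$, the probability that $H-Q$ has no path from $Y$
to $Z_Q\setminus Y$ is at most $e^{-a\sigma/4}$.
\end{lemma}

\begin{proof}
Call a port $(u,e,P)$ of a safe cluster \emph{intact} if both $e$ and $P$ lie
in $G-Q$. Then $e$ is exposed, so $P$ ends in $Z_Q$. Within the trees of the
safe clusters, define two disjoint sets of nodes. The set $A'$ consists of the
vertices of $A$ and the intact ports whose tails end in $Y$. The set $B'$
consists of the vertices of $B$ and the intact ports whose tails end outside
$Y$.

An $A'$--$B'$ path in $F$ lies in the tree of one safe cluster. It can contain
ports only at its ends, and its other edges are realized inside that cluster.
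Its realization therefore avoids $Q$ and connects $Y$ to $Z_Q\setminus Y$. By
Lemma~\ref{lem:forest}(ii), it suffices to construct an $A'$--$B'$ flow of
value $\sigma/4$ in $\mathcal T$.

\emph{Choosing tails.} Start with the flow of value $\sigma/2$ in $G-Q$ from
Lemma~\ref{lem:surplus}. Split each path into copies, one for each way of
choosing a tail for each of its exposed edges. Distribute its weight as if the
tails were chosen independently, in proportion to their weights. An edge $e$
carries at most $x_e$, so the copies that choose a given tail have total
weight at most the weight of that tail.

Discard all copies that choose a tail meeting $Q$. The tail of a hub edge of
$G-Q$ is one of its endpoints and avoids $Q$. Each element of $Q$ lies in at
most $h$ clusters. By Lemma~\ref{lem:skeleton}(iii) and
\eqref{eq:mu-condition}, the discarded weight is at most
\[
 qh\cdot6\alpha\mu\le\frac q{4\Lambda}\le\frac\sigma4 .
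\]
Thus copies of total weight at least $\sigma/4$ remain.

\emph{Choosing a piece.} Consider a remaining copy, directed from $A$ to $B$.
Its \emph{marks} are, in order, its first vertex, its exposed edges, and its
last vertex. The first vertex is \emph{inside} and the last vertex is
\emph{outside}. An exposed edge is inside if its chosen tail ends in $Y$, and
outside otherwise. Some inside mark is directly followed by an outside mark.
The piece of the path between them, which may be a single vertex, has no
exposed edge. It therefore lies in one safe cluster $D$.

Represent each of the two marks by a node in the tree of $D$. A vertex
represents itself. An exposed edge $e$ with chosen tail $P$ is represented by
the port $(u,e,P)$, where $u$ is the end of the piece at which the path uses
$e$. The first node lies in $A'$ and the second in $B'$. Send the weight of
the copy along the tree path between them.

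\emph{Capacities.} The edge of a port is used only by copies that chose its
tail, so its capacity is respected. If a copy uses an original edge $f$ of
$T_D$, then $f$ separates the two ends of its piece. The piece then contains
an edge of $D$ that is counted in $z_f$. Since the initial flow respects $x$,
such copies have total weight at most $z_f$.
\end{proof}

\begin{lemma}[Feasibility]
\label{lem:feasible}
Under \eqref{eq:mu-condition}, Algorithm~\ref{alg:skeleton} misses the target
of a given request with probability at most
$N^q\,2^{qh(\Delta+1)}e^{-a\sigma/4}$.
\end{lemma}

\begin{proof}
If the target is missed, then $H-Q$ has no $A$--$B$ path for some failure set
$Q$. Let $Y$ be the set of vertices of $Z_Q$ that are reachable from
$A\setminus Q$ in $H-Q$. Since $H$ contains all skeletons, $Y$ is a $Q$-shore.
No path of $H-Q$ joins it to $Z_Q\setminus Y$. The family of $Q$-shores does
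not depend on $F$. Hence Lemmas~\ref{lem:shores} and~\ref{lem:cross} and a
union bound over all pairs $(Q,Y)$ prove the claim.
\end{proof}

\section{Implementation and Running Time}
\label{sec:runtime}

The flow LP and the routing problem of Theorem~\ref{thm:fhl} have the usual
edge-flow formulations of polynomial size. There are at most $nh$ clusters.
Each needs at most $2mn$ improvement steps and an expected constant number of
samples in Lemma~\ref{lem:skeleton}. The procedure $\Round$ takes expected time
polynomial in $a$, $\nu$, and the input length. The values of $a$ and $1/\mu$
chosen below are polynomial in the input size, because $\Lambda\le m$. All
probabilities are rationals of polynomial length, so they can be sampled
exactly from fair bits in expected polynomial time. Failure sets and shores
appear only in the analysis.

After running either algorithm, we test each request by a maximum-flow
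computation and restart if a target is missed. Our parameters make a run
succeed with probability at least $3/4$. The output is then always feasible,
and its expected cost is at most $4/3$ times that of a single run.

\section{Choosing the Parameters}
\label{sec:parameters}

We now fix $\mu$ and $a$ and derive the upper bounds. Let
$\ell_0=\ceil{\log(4pN)}$, so that $Ne^{-\ell_0}\le1/(4p)$. Recall that every
request has $\sigma\ge q/\Lambda$.

\subsection{The two algorithms}

For the skeleton algorithm, take
\[
 \mu=\frac1{24\,\alpha h\Lambda},\qquad
 a=4\Lambda\bigl(h(\Delta+1)+\ell_0\bigr)=O\bigl(\Lambda(\log^2N+\log p)\bigr).
\]
Then \eqref{eq:mu-condition} holds. The bound of Lemma~\ref{lem:feasible} is
at most
\[
 \bigl(N\,2^{h(\Delta+1)}e^{-h(\Delta+1)-\ell_0}\bigr)^q\le\frac1{4p}.
\]
All targets are thus met with probability at least $3/4$. Since
$\mu^{-1}=O(\Lambda\log^2N)$, Lemma~\ref{lem:cost} gives \eqref{eq:main}.

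For the parity algorithm, take $a=6\Lambda\ell_0$. By Lemma~\ref{lem:parity},
each target is missed with probability at most $(Ne^{-\ell_0})^q\le1/(4p)$,
and the expected cost is bounded by \eqref{eq:main-edge}. Together with
Section~\ref{sec:runtime}, this proves Theorem~\ref{thm:tradeoff}.

\subsection{Near-exact and exact targets}

For $q=\ceil{r/(1+\varepsilon)}$, we have $r>(1+\varepsilon)(q-1)$ and hence
$\sigma>\varepsilon(q-1)$. As $\sigma\ge1$, it follows that
$q/\sigma\le1+1/\varepsilon$, so $\Lambda\le3/\varepsilon$. For $q=r$, we have
$\sigma=1$ and $\Lambda=k$. Substituting these values and $\log p=O(\log N)$
in \eqref{eq:main} proves Theorem~\ref{thm:headline}.

\section{The Remaining Questions}
\label{sec:open}

Theorem~\ref{thm:gap}, which we prove in Appendix~\ref{app:gap}, concerns the
flow LP and is not a hardness result. A stronger relaxation might give a ratio
sublinear in $k$ against $\OPT$. The construction also relies on vertex
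failures, so it does not determine the gap of the edge version. We have no
reason to believe that the exponents of our logarithms are optimal.

Unlike the algorithms of~\cite{HS26}, ours are offline. The hierarchy is
computed from the whole fractional solution, and a new request can change its
top separator. We do not know whether Theorem~\ref{thm:headline}(i) has an
online counterpart.

\section*{AI Use Statement}
The results and the text of this paper were produced by Anthropic's Claude.
The proofs have not been refereed or formally verified.

\appendix
\section{A Nearly Linear Integrality Gap}
\label{app:gap}

In the instance below, every request can be served by any one of $t$ disjoint
paths through a common pool of paid edges. The LP buys a $1/t$ fraction of the
pool. The paths of different requests are unrelated, and this forces an
integral solution to buy a constant fraction. Binary trees let a request
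isolate its own paths with few failed vertices.

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Let $\ell=\log t$. For each layer $j\le\ell$ and each $i\le t$, create a
\emph{paid} edge $u_{j,i}v_{j,i}$ of cost one. All other edges will be free.
Make each of the $2\ell t$ endpoints the root of its own complete binary tree,
with leaves numbered $1,\dots,2t$. To every non-root node $g$ of these trees,
attach two new pendant vertices $g^+$ and $g^-$.

There are $2t$ requests. For each request $d$ and each layer $j$, choose a
uniformly random permutation $\pi_{d,j}$ of $\{1,\dots,t\}$, independently of
the others. For all $i\le t$ and $j<\ell$, join leaf $d$ below
$v_{j,\pi_{d,j}(i)}$ to leaf $d$ below $u_{j+1,\pi_{d,j+1}(i)}$. This creates
$t$ vertex-disjoint \emph{routes} for request $d$. Route $i$ runs from
$u_{1,\pi_{d,1}(i)}$ to $v_{\ell,\pi_{d,\ell}(i)}$ and uses the paid edge
numbered $\pi_{d,j}(i)$ in layer $j$.

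In each binary tree, take the siblings of the non-root nodes on the path from
the root to leaf $d$. Let $Q_d$ be the set of all these siblings, so that
$|Q_d|=2\ell t\log(2t)=k-1$. Request $d$ has $U_d=V$, requirement $k$, and
groups
\[
 A_d=\{u_{1,i}:i\le t\}\cup\{g^+:g\in Q_d\},\qquad
 B_d=\{v_{\ell,i}:i\le t\}\cup\{g^-:g\in Q_d\}.
\]
The graph has $O(t^2\log t)=O(k^2)$ elements.

\emph{The fractional solution.} Give value $1$ to the free edges and $1/t$ to
the paid edges. For request $d$, send one unit along $g^+gg^-$ for each
$g\in Q_d$, and send $1/t$ along each route. These paths are vertex-disjoint
and carry $k$ units. Hence $\LP\le\ell$.

\emph{Integral solutions.} Among $k$ vertex-disjoint $A_d$--$B_d$ paths, one
avoids $Q_d$. The pendant members of the two groups are isolated in $G-Q_d$.
The component of any $u_{1,i}$ in $G-Q_d$ is a tree that contains exactly one
route of request $d$, and the ends of this route are its only group members.
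So a feasible solution contains a whole route of every request.

Fix a set of at most $\ell t/4$ paid edges, and suppose that it contains a
fraction $f_j$ of layer $j$. By the inequality of arithmetic and geometric
means, it contains all paid edges of a given route with probability
$\prod_jf_j\le4^{-\ell}=t^{-2}$. It therefore serves a given request with
probability at most $1/t$. The permutations of different requests are
independent, so it contains a route of every request with probability at most
$t^{-2t}$. There are only $2^{\ell t}=t^t$ sets of paid edges. Thus, for some
choice of the permutations, $\OPT>\ell t/4\ge(t/4)\LP$.

Finally, given a small $\varepsilon$, take the largest power of two $t$ for
which $k\le1/\varepsilon$. Then $\ceil{k/(1+\varepsilon)}=k$ and
$t=\Omega\bigl(\varepsilon^{-1}/\log^2(1/\varepsilon)\bigr)$, which proves the
second claim.
\end{proof}

\end{document}
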